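\documentclass{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\n}{\vec{n}}
\newcommand{\proofhead}[1]{\par\noindent{\it #1.}\ }
\newcommand{\proofend}{\hfill$\square$\par\medskip}
\begin{document}

\title{A universal limit on thermalization by finite-rank perturbations, with an application to cold atoms in a waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article turns the numerically observed failure of two atoms in a harmonic waveguide to thermalize into a theorem for any discrete spectrum and any number of scatterers. We prove that a perturbation of rank $k$, however strong, leaves a mean infinite-time return probability of at least $1/(68k)$, and that the fraction of states with $P$ or more principal components is at most $75k/P$. Nothing is assumed about the level statistics or the couplings, and both bounds are optimal up to the constants. For the waveguide, we show that the mode distribution remembers its initial value at every aspect ratio, and that the trapping energy violates weak eigenstate thermalization at almost every aspect ratio.
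\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine how far a perturbation of finite rank can drive an integrable system towards thermal equilibrium. Our starting point is the work of Stone, Ait El Aoud, Yurovsky and Olshanii \cite{stone} on two atoms with a zero-range interaction in a circular harmonic waveguide, a relative of the \v{S}eba billiard \cite{seba}. They found numerically, at one aspect ratio, that the transverse trapping energy fails eigenstate thermalization \cite{eth} and does not relax to its thermal value. Yurovsky and Olshanii \cite{yo10} conjectured that such behavior is generic for integrable systems with a well localized perturbation of any strength.

The quantity believed to govern this behavior is the inverse participation ratio $\eta$, whose reciprocal is called the number of principal components. Statistical arguments identify $\eta$ with the surviving fraction of an initial deviation from equilibrium \cite{yo11}, and with the factor by which eigenstate fluctuations are reduced \cite{nm}. For $k$ scatterers, Yurovsky \cite{y23a,y23b} predicted that $1/\eta$ grows linearly in $k$. His derivation assumes a Lorentzian strength function and neglects interference terms. His waveguide numerics give slopes between $0.53$ and $1.07$.

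The closest rigorous results known to us concern one scatterer and require information on the level statistics. Keating, Marklof and Winn \cite{kmw} obtained localized eigenfunctions of the \v{S}eba billiard under a clustering hypothesis. Kurlberg and Uebersch\"ar \cite{ku} treated tori with a Diophantine aspect ratio, where the pair correlation is known. At strong coupling, they showed that most eigenfunctions carry a positive part of their mass on boundedly many modes.

Below, we remove the hypotheses on the spectrum, allow any rank, and find the optimal dependence on that rank. Theorem~\ref{t1} is a deterministic inequality for the overlaps between the old and the new eigenstates. Theorem~\ref{t2} deduces from it that linear growth of the number of principal components is the fastest possible, and that almost all of the mass of almost every state lies on $O(k)$ components. This proves the finite-rank case of the conjecture of Ref.~\cite{yo10}, with ``generic'' replaced by ``every''. Theorem~\ref{t3} treats the trapping energy studied in Ref.~\cite{stone}.

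Three known ideas enter the proofs. The decay of singular values under low displacement rank is taken from numerical linear algebra \cite{bt}. Repeated removal of a smallest cluster is a device of computational geometry \cite{hr}. The moment estimates for $\gamma l^2$ modulo one follow Rudnick and Sarnak \cite{rs} (see also \cite{tw}). We include proofs of the versions that we need and claim no novelty for these tools.

\section{A circular harmonic waveguide with zero-range scatterers}

Energies are measured in units of $2\hbar\omega_\perp$, and lengths in units of the transverse oscillator length $a_\perp$. The free relative motion is described by
\begin{equation}
\hat H_{WG}=-{\textstyle\frac14}\nabla^2+\hat U-{\textstyle\frac12},
\qquad \hat U={\textstyle\frac14}\rho^2 ,
\label{HWG}
\end{equation}
with period $L$ along the axis. As in Ref.~\cite{stone}, we keep the axially symmetric states that are even in $z$. The unperturbed states $|n,l\rangle$, $n,l\ge0$, have energies
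\begin{equation}
E_{nl}=n+\gamma l^2,\qquad \gamma=\pi^2/\lambda,
\end{equation}
where $\lambda=(L/a_\perp)^2$ is the aspect ratio. The spectrum is simple when $\gamma$ is irrational, as it is for the value used in Ref.~\cite{stone}. The Laguerre recurrence gives
\begin{equation}
4\hat U|n,l\rangle=(2n+1)|n,l\rangle-(n+1)|n+1,l\rangle-n|n-1,l\rangle .
\label{Umat}
\end{equation}

The full Hamiltonian $\hat H$ contains $k$ Fermi--Huang scatterers on the axis, placed symmetrically, with arbitrary scattering lengths. The two-atom problem is the case $k=1$. By Krein's formula \cite{ak}, the resolvents of $\hat H$ and $\hat H_{WG}$ differ by an operator of rank at most $k$.

Let $v_{nl}=(\gamma l^2/E_{nl})^{1/2}$, with $v_{00}=0$. This is the axial speed relative to its largest possible value. For fixed $0<v\le1$, the number of states with $E_{nl}\le E$ and $v_{nl}\le v$ is
\begin{equation}
\sum_{0\le l\le v\sqrt{E/\gamma}}\left(E-\frac{\gamma l^2}{v^2}+O(1)\right)
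=\frac{2vE^{3/2}}{3\sqrt\gamma}+\frac E2+O(\sqrt E).
\label{weyl}
\end{equation}
Hence $v_{nl}$ is uniformly distributed in the microcanonical ensemble. We will use the bounded observable
\begin{equation}
\hat A|n,l\rangle=A_{nl}|n,l\rangle,\qquad
A_{nl}={\textstyle\frac16}-{\textstyle\frac12}v_{nl}^2,\qquad
\|\hat A\|\le{\textstyle\frac13}.
\end{equation}
Its microcanonical mean is $0$ and its variance is $1/45$. By (\ref{Umat}),
\begin{equation}
\langle n,l|\hat U|n,l\rangle=E_{nl}\left(A_{nl}+{\textstyle\frac13}\right)+{\textstyle\frac14},
\label{UA}
\end{equation}
so $\hat A$ measures the deviation of $U/E$ from its thermal value $1/3$.

\section{An arbitrary discrete spectrum under a perturbation of rank $k$}

Now let $\hat H_0$ be any self-adjoint operator with discrete spectrum, in a space of finite or infinite dimension. Let $k\ge1$. We call a self-adjoint $\hat H$ a {\it rank-$k$ perturbation} of $\hat H_0$ if $(\hat H-z)^{-1}-(\hat H_0-z)^{-1}$ has rank at most $k$ for some non-real $z$.

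Equivalently, the subspace
\[
{\cal D}=\{\psi\in{\rm Dom}\,\hat H\cap{\rm Dom}\,\hat H_0:\ \hat H\psi=\hat H_0\psi\}
\]
has codimension at most $k$ in each domain. Indeed, $\hat H-z$ and $\hat H_0-z$ map ${\cal D}$ onto the kernel of the resolvent difference. The definition is therefore independent of $z$ and symmetric in the two operators. It covers bounded interactions of rank $k$, as well as $k$ point scatterers of any strength.

Fix orthonormal eigenbases $|\n\rangle$ of $\hat H_0$ and $|\alpha\rangle$ of $\hat H$, with energies $E_{\n}$ and $E_\alpha$, and put
\[
w_{\n\alpha}=|\langle\n|\alpha\rangle|^2 .
\]

We will often use the standard fact that {\it the numbers of levels of $\hat H$ and $\hat H_0$ in a bounded interval differ by at most $k$}. By discreteness it suffices to check this for an open interval $(c-r,c+r)$. If $\hat H$ had an excess of more than $k$ levels, their span would contain a unit vector $\psi\in{\cal D}$ orthogonal to all unperturbed states in the interval. Then $r>\|(\hat H-c)\psi\|=\|(\hat H_0-c)\psi\|\ge r$, which is impossible.

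The next lemma bounds the weight that leaves an energy interval, regardless of how many levels the interval contains.

\begin{lemma}\label{l1}
Let $r\ge0$ and $R>1$. Let $X$ be a set of states $\n$ with $|E_{\n}-c|\le r$, and $Y$ a set of states $\alpha$ with $|E_\alpha-c|\ge Rr$ and $E_\alpha\ne c$. Then
\[
\sum_{\n\in X}\sum_{\alpha\in Y}w_{\n\alpha}\le\frac{k}{1-R^{-2}} .
\]
The same holds with $\hat H$ and $\hat H_0$ exchanged.
\end{lemma}

\proofhead{Proof}
We may take $Y$ finite. Let $O$ be the $X\times Y$ matrix $\langle\n|\alpha\rangle$, so that $\|O\|\le1$. Put $F={\rm diag}(E_{\n}-c)$ and $G={\rm diag}(E_\alpha-c)$.

The matrix $FO-OG$ annihilates every vector $u$ with $\sum_\alpha u_\alpha|\alpha\rangle\in{\cal D}$, so its rank is at most $k$. Consequently
\[
O-F^jOG^{-j}=\sum_{i=0}^{j-1}F^i(O-FOG^{-1})G^{-i}
\]
has rank at most $jk$. Since $\|F^jOG^{-j}\|\le R^{-j}$, the $(jk+1)$-th singular value of $O$ is at most $R^{-j}$. The sum of the squared singular values is thus at most $k\sum_{j\ge0}R^{-2j}$.
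\proofend

\section{Delocalization of the eigenstates}

\subsection{Statistics of the overlaps}

Lemma~\ref{l1} alone does not localize individual states, because one interval may hold a large cluster of levels. The following theorem overcomes this by treating the tightest clusters first.

\begin{theorem}\label{t1}
Let $\hat H$ be a rank-$k$ perturbation of $\hat H_0$. For all finite sets $X$ of states $\n$ and $Y$ of states $\alpha$, and all $t>0$,
\begin{equation}
\sum_{\n\in X,\ \alpha\in Y:\ E_{\n}\ne E_\alpha}\min(w_{\n\alpha},t)
\le\left(\frac{128}{3}\,k\,t\,|X|\,|Y|\right)^{1/2}.
\label{main}
\end{equation}
\end{theorem}

\proofhead{Proof}
Assume that $X$ and $Y$ are non-empty. Take a real $m>0$, and put $a=\lceil|X|/m\rceil$ and $b=\lceil|Y|/m\rceil$. We will sort the pairs in the sum into {\it near} and {\it far} ones by removing states in groups.

As long as at least $a$ states of $X$ or at least $b$ states of $Y$ remain, choose a shortest closed interval $[c-r,c+r]$ containing the energies of $a$ remaining states of $X$, or of $b$ remaining states of $Y$. Suppose that the first alternative occurs; the second is treated symmetrically. Remove exactly $a$ such states of $X$. A pair formed by a state just removed and a remaining $\alpha\in Y$ is called near if $|E_\alpha-c|<2r$, and far otherwise.

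Lemma~\ref{l1} with $R=2$ shows that the far pairs of this step have total weight at most $4k/3$. This includes the case $r=0$, because pairs of equal energy are excluded.

If $r=0$, the step creates no near pairs. If $r>0$, each of the intervals $(c-2r,c]$ and $[c,c+2r)$ contains at most $b-1$ remaining states of $Y$. Otherwise $b$ such states would fit into a closed interval shorter than $2r$, contrary to our choice. Each removed state of $X$ therefore acquires at most $2(b-1)$ near partners. Likewise, each removed state of $Y$ acquires at most $2(a-1)$.

The procedure stops after at most $|X|/a+|Y|/b\le2m$ steps. At most $b-1$ states of $Y$ are then left, and we declare all pairs of leftover states near. Every pair has now been classified once. The number of near pairs is at most
\[
2(b-1)|X|+2(a-1)|Y|\le4|X||Y|/m ,
\]
and the far pairs have total weight at most $8km/3$.

Bound $\min(w,t)$ by $t$ on near pairs and by $w$ on far pairs. The sum in (\ref{main}) is then at most $4t|X||Y|/m+8km/3$. Minimizing over $m$ completes the proof.
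\proofend

\subsection{Number of principal components}

Let $p_{\n E}=\sum_{\alpha:E_\alpha=E}w_{\n\alpha}$ be the probability of finding the energy $E$ in the state $|\n\rangle$. The infinite-time return probability is
\[
\eta_{\n}=\lim_{T\to\infty}\frac1T\int_0^T
|\langle\n|e^{-i\hat H\tau}|\n\rangle|^2\,d\tau=\sum_Ep_{\n E}^2 .
\]
For a simple spectrum of $\hat H$, this is the usual inverse participation ratio.

Consider an energy window $[c-r,c+r]$, $r>0$, containing $N$ unperturbed states. An overbar denotes the average over these states. Let $N_R$ be the number of unperturbed states in $(c-Rr,c+Rr)$. A sequence of windows is called {\it regular} if $N\to\infty$ and
\[
\lim_{R\downarrow1}\,\limsup N_R/N=1 .
\]
This only says that the levels do not accumulate at the window edges. Any power-law Weyl asymptotics makes the windows $[E,2E]$ regular. By (\ref{weyl}), the waveguide windows $[E,E+\Delta E]$ with $1\ll\Delta E\le E$ are regular for every $\gamma$.

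\begin{theorem}\label{t2}
Let $\hat H$ be a rank-$k$ perturbation of $\hat H_0$. Along any regular sequence of windows, for all $t,P>0$,
\begin{eqnarray}
\limsup\ \overline{\sum\nolimits_E\min(p_{\n E},t)}\le\sqrt{45kt},
\label{tail}\\
\liminf\ \overline{\eta_{\n}}\ge\frac{2}{135k}>\frac1{68k},
\label{ipr}\\
\limsup\ \frac1N\,\#\{\n\ \mbox{in the window}:\ 1/\eta_{\n}\ge P\}\le\frac{75k}{P}.
\label{frac}
\end{eqnarray}
In finite dimension, with the average taken over all states, these inequalities hold without limits. In that case we also have, for $1/2<q<1$,
\begin{equation}
\overline{\sum\nolimits_Ep_{\n E}^{\,q}}\le\frac{q\,(45k)^{1-q}}{2q-1},
\qquad
-\overline{\sum\nolimits_Ep_{\n E}\ln p_{\n E}}\le1+\ln(45k).
\label{renyi}
\end{equation}
\end{theorem}

\proofhead{Proof}
Let $X$ be any set of unperturbed states in the window. Let $Y$ consist of the eigenstates in $(c-Rr,c+Rr)$, so that $|Y|\le N_R+k$. We split the sum over $E$ into three parts. The term $E=E_{\n}$ is at most $t$. The other energies in the enlarged window are covered by Theorem~\ref{t1}, since $\min(\cdot,t)$ is subadditive. The energies outside it are covered by Lemma~\ref{l1}. Thus
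\begin{equation}
\fl
\sum_{\n\in X}\sum_E\min(p_{\n E},t)\le t|X|
+\left(\frac{128}3kt|X|(N_R+k)\right)^{1/2}+\frac{k}{1-R^{-2}} .
\label{window}
\end{equation}
Divide by $N$, pass to the limit along the sequence, and then let $R\downarrow1$. The last term disappears and $(N_R+k)/N$ is replaced by $1$. In finite dimension, we obtain the same result directly by including all eigenstates in $Y$.

With $X$ the whole window, the left side of (\ref{tail}) is at most $t+\sqrt{128kt/3}$. It is also at most $1$, so we may assume $45kt<1$. Then $t\le\sqrt{kt/45}$, and (\ref{tail}) follows from $\sqrt{128/3}+1/\sqrt{45}<\sqrt{45}$.

Next, $p^2=2\int_0^\infty[p-\min(p,t)]\,dt$ and $\sum_Ep_{\n E}=1$. Fatou's lemma and (\ref{tail}) give
\[
\liminf\overline{\eta_{\n}}\ge2\int_0^{1/(45k)}\left(1-\sqrt{45kt}\right)dt=\frac2{135k}.
\]

To prove (\ref{frac}), assume $P>75k$ and take $t=3/(4P)<1/100$. Let $X$ consist of the states with $\eta_{\n}\le1/P$. Since $p-\min(p,t)\le p^2/(4t)$, each of them satisfies $\sum_E\min(p_{\n E},t)\ge2/3$. For $f=\limsup|X|/N$, inequality (\ref{window}) yields $(2/3-1/100)f\le\sqrt{32kf/P}$. Hence $f\le75k/P$.

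Finally, $p^q=q(1-q)\int_0^\infty\min(p,t)\,t^{q-2}\,dt$ for $0<q<1$. Inserting the bound $\min(1,\sqrt{45kt})$ gives the first inequality of (\ref{renyi}). Both of its sides equal $1$ at $q=1$, and comparing their left derivatives there gives the second.
\proofend

Taking $t=1/P$ in (\ref{tail}) shows that the mean weight outside the $P$ largest components of a state is asymptotically at most $\sqrt{45k/P}$.

The two Hamiltonians can also be exchanged, since windows regular for one are regular for the other. When $\hat H_0$ has a simple spectrum, Theorem~\ref{t2} therefore applies to the expansion of the eigenstates $|\alpha\rangle$ over the $|\n\rangle$, with $\eta_\alpha=\sum_{\n}w_{\n\alpha}^2$. In the degenerate case, a whole eigenspace counts as one component, so the theorem does not conflict with equidistribution on arithmetic tori \cite{ku14}.

\subsection{Solvable examples that saturate the bounds}

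Let $k\ge2$ and $N=kQ$, and let $Z$ be the cyclic shift on a ring of $N$ sites. Let $\Phi$ multiply the amplitude at site $j$ by $\varphi(j)=c_{\lfloor j/Q\rfloor}$, where $c_a=\exp[i\pi a(a+k)/k]$ is the $k$-periodic chirp of Ref.~\cite{chu}. The unitary $Z'=\Phi Z\Phi^{-1}$ differs from $Z$ in at most $k$ rows. Hence, for $|\zeta|=1$ and $\zeta^N\ne1$, the Hermitian matrices
\[
\hat H_0=i\,\frac{1+\zeta Z}{1-\zeta Z},\qquad
\hat H=i\,\frac{1+\zeta Z'}{1-\zeta Z'}
\]
have simple spectra and differ by rank at most $k$. Their eigenvectors are plane waves and plane waves multiplied by $\varphi$, respectively.

The sum $\sum_{a=0}^{k-1}c_{a+s}c_a^\star$ vanishes unless $k$ divides $s$. The normalized autocorrelation of $\varphi$ is therefore the triangle $\max(0,1-|s|/Q)$, for $|s|\le N/2$. Its Fourier transform gives the overlaps at momentum transfer $r$, and Parseval's identity gives $\eta$:
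\[
w_r=\frac{k\sin^2(\pi r/k)}{N^2\sin^2(\pi r/N)},\qquad
\eta_{\n}=\frac{2+Q^{-2}}{3k}.
\]
Thus the order $1/k$ in (\ref{ipr}) is attained.

Furthermore, $w_r\ge k\sin^2(\pi r/k)/(\pi r)^2$, and $\sin^2(\pi r/k)\ge1/2$ for at least a third of the residues modulo $k$. Counting the $r$ between $1$ and $(k/(2\pi^2t))^{1/2}$ shows that
\[
\sum_r\min(w_r,t)\ge\sqrt{kt}/27
\]
for $t\le1/(2\pi^2k)$ and large $N$. So (\ref{main}) and (\ref{tail}) are optimal in both $k$ and $t$, up to constants. Also, $\sum_rw_r^{1/2}$ diverges with $N$, so the range $q>1/2$ in (\ref{renyi}) cannot be extended.

For (\ref{frac}), take $\hat H=\delta\,{\rm diag}(1,\ldots,P)$ and $\hat H_0=\hat H+\sum_{i=1}^k i\,|f_i\rangle\langle f_i|$, where the $f_i$ are distinct discrete plane waves. As $\delta\to0$, $k$ of the $P$ unperturbed states tend to the $f_i$, and their $\eta_{\n}$ tend to $1/P$.

\section{Eigenstate thermalization and memory of the initial state in the waveguide}

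\subsection{The mode distribution}

Divide the range $[0,1]$ of $v_{nl}$ into $B$ equal bins, and let $\hat\chi_b$ project onto the states in bin $b$. By (\ref{weyl}), each bin has thermal probability $1/B$.

\begin{corollary}\label{c1}
Let $\gamma>0$ be arbitrary, and let $\hat H$ be any rank-$k$ perturbation of $\hat H_{WG}$. Consider windows $[E,E+\Delta E]$ with $1\ll\Delta E\le E$. Averaged over the initial states $|n,l\rangle$ in the window, the infinite-time probability of being found in the initial bin is asymptotically at least $1/(68k)$, for every $B$. If $\gamma$ is irrational, the average over the eigenstates in the window satisfies
\[
\liminf\ \overline{\sum\nolimits_b\left(\langle\alpha|\hat\chi_b|\alpha\rangle-1/B\right)^2}
\ge\frac1{68k}-\frac1B .
\]
\end{corollary}

\proofhead{Proof}
The probability of being in the initial bin is at least the return probability, so (\ref{ipr}) gives the first claim. For the second, the sum equals $\sum_b\langle\alpha|\hat\chi_b|\alpha\rangle^2-1/B\ge\eta_\alpha-1/B$. Apply (\ref{ipr}) with the Hamiltonians exchanged.
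\proofend

A fixed resolution of $B=136k$ bins thus reveals the lack of thermalization at arbitrarily high energies.

\subsection{The trapping energy}

For one prescribed observable, localization is not enough: the few components of an eigenstate could have values that cancel. We exclude this by showing that the unperturbed spectrum has local imbalances of $\hat A$ too large for a rank-$k$ perturbation to remove.

A {\it shell} is an interval $[j,j+1)$ with integer $j\ge0$. It contains exactly one level for each $l=0,\ldots,N-1$, where
\begin{equation}
\gamma(N-1)^2<j+1\le\gamma N^2 .
\label{shell}
\end{equation}
Write $A_{\alpha\alpha}=\langle\alpha|\hat A|\alpha\rangle$. Let $A^{\rm relax}_{nl}$ be the infinite-time average of the expectation value of $\hat A$ for the initial state $|n,l\rangle$.

\begin{theorem}\label{t3}
Fix $k\ge1$, $\gamma_0>0$ and $0<\varepsilon<1$. For every sufficiently large $N$ there is a set ${\cal G}_N\subset[\gamma_0,\gamma_0+1]$ of measure at least $1-\varepsilon$ with the following property. For $\gamma\in{\cal G}_N$, every shell with $N$ unperturbed levels, and every rank-$k$ perturbation of $\hat H_{WG}$ with any eigenbasis,
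\begin{equation}
\frac1N\sum_{\alpha\in{\rm shell}}A_{\alpha\alpha}^2\ge\frac{C\varepsilon}{k^2},
\qquad
\frac1N\sum_{(n,l)\in{\rm shell}}A_{nl}A^{\rm relax}_{nl}\ge\frac{C\varepsilon}{k^2},
\label{eth}
\end{equation}
where $C=10^{-8}$. For zero-range scatterers on the axis, the first inequality also holds with $\langle\alpha|\hat U|\alpha\rangle/E_\alpha-1/3$ in place of $A_{\alpha\alpha}$.
\end{theorem}

The second inequality says that the relaxed deviation from equilibrium is positively correlated with the initial one. Below, all error terms refer to $N\to\infty$. They may depend on $k$, $\gamma_0$ and $\varepsilon$, but are uniform in $\gamma$, in the shell and in the perturbation.

We probe the spectrum with a Lorentzian that covers about $M$ levels:
\[
g_x(E)=\frac{\Gamma^2}{(E-x)^2+\Gamma^2},\qquad
\pi\Gamma=\frac MN,\qquad M=120k^2 .
\]
Its periodization is
\[
G(x)=\sum_{n\in\mathbb Z}g_0(x+n)=\pi\Gamma\sum_{h\in\mathbb Z}e^{-2\pi\Gamma|h|}e^{2\pi ihx}.
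\]
This satisfies $\int_0^1G=M/N$, $N\int_0^1G^2\to M/2$ and $\max G\to1$. With $a_l=1/6-l^2/(2N^2)$, define the local level count and the local imbalance by
\[
D(x)=\sum_{l=0}^{N-1}G(x-\gamma l^2),\qquad
S(x)=\sum_{l=0}^{N-1}a_l\,G(x-\gamma l^2).
\]
Note that $|S|\le D/3$, $\sum a_l=O(1)$ and $\sum a_l^2=N/45+O(1)$.

\begin{lemma}\label{l2}
Let $K=1440M/\varepsilon$. For all $\gamma\in[\gamma_0,\gamma_0+1]$ outside a set of measure $\varepsilon/2+o(1)$,
\begin{equation}
\int_{\{x\in[0,1]:\ D(x)\le K\}}S(x)^2\,dx\ge\frac M{180}.
\label{imbalance}
\end{equation}
\end{lemma}

\proofhead{Proof}
Throughout, $\delta>0$ is arbitrarily small, and we use the bound $O(n^\delta)$ for the number of divisors of $n$.

{\it Second moment.} Parseval's identity gives
\[
\int_0^1S^2dx=(\pi\Gamma)^2\sum_{l,l',h}a_la_{l'}\,e^{-4\pi\Gamma|h|}\,e^{2\pi i\gamma h(l'^2-l^2)} .
\]
The terms with $l=l'$ or $h=0$ add up to $M/90+o(1)$. The others form a Fourier series in $\gamma$ without a constant term. Its $m$-th coefficient is at most $(\pi\Gamma)^2b_m$ in modulus, where $b_m$ is the sum of $e^{-4\pi\Gamma|h|}$ over the solutions of $h(l'-l)(l'+l)=m$.

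There are $O(|m|^\delta)$ solutions, and each has $|h|\ge|m|/N^2$. Hence $b_m=O(N^{3\delta})$. Moreover, $\sum_mb_m=O(N^3)$. The variance in $\gamma$ is therefore $O(N^{-1+3\delta})$, and $\int_0^1S^2dx\ge M/120$ outside a set of measure $o(1)$.

{\it Third moment.} Let $\langle\cdot\rangle$ denote the average over $x\in[0,1]$ and $\gamma\in[\gamma_0,\gamma_0+1]$. The variables $Y_l=G(x-\gamma l^2)-M/N$ have mean zero and are pairwise independent. Thus $\langle(D-M)^2\rangle\le M/2+o(1)$, and
\begin{equation}
\langle(D-M)^3\rangle\le\frac M2+o(1)+6\sum_{l_1<l_2<l_3}\langle Y_{l_1}Y_{l_2}Y_{l_3}\rangle .
\label{third}
\end{equation}

For a given triple, write $l_2^2-l_1^2=pd$ and $l_3^2-l_2^2=qd$ with coprime positive integers $p,q$, and put $m=p+q$. The frequencies that survive the averaging obey $\sum h_i=\sum h_il_i^2=0$. They are the non-zero integer multiples of $(q,-m,p)$, so
\[
\langle Y_{l_1}Y_{l_2}Y_{l_3}\rangle=\frac{2(\pi\Gamma)^3}{e^{4\pi\Gamma m}-1}\le\frac{M^2}{2N^2m}.
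\]
We claim that the sum of $1/m$ over all triples is $O(N^{3/2+\delta})$.

First let $m\le\sqrt N$. The triple satisfies $(ql_1)^2+pq\,l_3^2=qm\,l_2^2$. For fixed $p$, $q$ and $l_2$ this has $O(N^\delta)$ solutions. Indeed, each solution gives an integer of norm $qml_2^2$ in $\mathbb Q(\sqrt{-pq})$. This field has at most six units, and the number of its ideals of norm $n$ is at most the number of divisors of $n$. There are fewer than $m$ pairs $(p,q)$ for each $m$, so these triples contribute $O(N^{3/2+\delta})$.

Next let $m>\sqrt N$, and fix $l_1$ and $l_3$. We have $l_3^2-l_1^2=md$, and we can write $d=d_1d_2$ with $d_1\,|\,l_2-l_1$ and $d_2\,|\,l_2+l_1$. There are $O(N^\delta)$ choices of $(m,d_1,d_2)$. Each fixes $l_2$ modulo $d/e$, where $e=\gcd(d_1,d_2)$. Since $e\,|\,2l_1$ and $e^2\,|\,l_3^2-l_1^2$, we also have $e\,|\,2l_3$. Each choice therefore contributes at most
\[
\frac1m\left(1+\frac{(l_3-l_1)e}{d}\right)\le\frac1{\sqrt N}+\frac{2\gcd(l_1,l_3)}{l_3}.
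\]
The sum of $\gcd(l_1,l_3)/l_3$ over $0\le l_1<l_3$ is at most the number of divisors of $l_3$. This proves the claim.

{\it Truncation.} By (\ref{third}) and the claim, $\langle(D-M)^3\rangle\le M$ for large $N$. Since $D\ge0$, the positive part obeys
\[
\langle(D-M)_+^3\rangle\le M+M\langle(D-M)^2\rangle\le2M^2 .
\]
Where $D>K\ge2M$, we have $S^2\le D^2/9\le8(D-M)^3/(9K)$. The $\gamma$-average of $\int_{D>K}S^2dx$ is thus at most $2M^2/K=\varepsilon M/720$. By Markov's inequality, this integral is at most $M/360$ outside a set of measure $\varepsilon/2$. Subtracting it from $M/120$ gives (\ref{imbalance}).
\proofend

\proofhead{Proof of Theorem~\ref{t3}}
Let ${\cal G}_N$ consist of the $\gamma$ that satisfy (\ref{imbalance}) and for which at most $N^{7/8}$ of the numbers $\gamma l^2$, $0\le l<N$, lie within $N^{-1/4}$ of an integer. The mean number of such $l$ is at most $1+2N^{3/4}$. The second condition therefore excludes only a set of measure $o(1)$, and ${\cal G}_N$ has measure at least $1-\varepsilon$ for large $N$.

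{\it Eigenstate fluctuations.} Put $z=x+i\Gamma$. The operator $\Gamma[(\hat H-z)^{-1}-(\hat H_{WG}-z)^{-1}]$ has rank at most $k$. Its norm is at most $1$, because it equals $1/(2i)$ times the difference of two Cayley transforms. Its imaginary part is $g_x(\hat H)-g_x(\hat H_{WG})$. Hence, for every bounded $\hat O$,
\begin{equation}
\left|{\rm Tr}\,\hat O\,[g_x(\hat H)-g_x(\hat H_{WG})]\right|\le k\|\hat O\| .
\label{flux}
\end{equation}

Take $x$ in the shell, at distance at least $N^{-1/4}$ from its ends, and with $D(x)\le K$. The $i$-th unit interval on either side of the shell is at distance at least $iN^{-1/4}$ from $x$. It contains $O(N+\sqrt i)$ levels of either Hamiltonian. The levels outside the shell thus contribute $O(N^{-1/2})$ to all traces in (\ref{flux}) with $\hat O=1$ or $\hat A$. The same estimate applies to the corresponding terms of the periodized sums $D$ and $S$.

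Inside the shell, $A_{nl}=a_l+O(1/N)$ by (\ref{shell}). It follows that
\begin{eqnarray*}
\sum_{\alpha\in{\rm shell}}g_x(E_\alpha)\le K+k+o(1),\\
|S(x)|\le\Big|\sum_{\alpha\in{\rm shell}}A_{\alpha\alpha}\,g_x(E_\alpha)\Big|+\frac k3+o(1).
\end{eqnarray*}
The Cauchy--Schwarz inequality now gives
\[
S(x)^2\le2(K+k)\sum_{\alpha\in{\rm shell}}A_{\alpha\alpha}^2\,g_x(E_\alpha)+\frac{2k^2}9+o(1).
\]

Integrate over these $x$. The omitted edge strips contribute $o(1)$ to (\ref{imbalance}), because $|S|\le K/3$ on its domain. Using $\int g_x(E)\,dx=M/N$ and $2k^2/9=M/540$, we obtain
\begin{equation}
\frac1N\sum_{\alpha\in{\rm shell}}A_{\alpha\alpha}^2\ge\frac1{540(K+k)}-o(1).
\label{margin}
\end{equation}
Since $540(K+k)<9.4\times10^7k^2/\varepsilon$, the first inequality of (\ref{eth}) follows. The strict margin will absorb the further $o(1)$ errors below.

{\it Relaxation.} Choose the eigenbasis so that the compression of $\hat A$ to each eigenspace of $\hat H$ is diagonal. Then
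\[
A^{\rm relax}_{\n}=\sum_\alpha w_{\n\alpha}A_{\alpha\alpha},\qquad
A_{\alpha\alpha}=\sum_{\n}w_{\n\alpha}A_{\n}.
\]
The two sums in (\ref{eth}) therefore differ by at most $1/9$ of the total weight of the pairs $(\n,\alpha)$ with exactly one member in the shell.

The pairs for which this member is within $N^{-1/4}$ of an end of the shell have weight at most $2N^{7/8}+2k$. The other pairs have weight $O(N^{1/4})$, by Lemma~\ref{l1} with $r=1/2-N^{-1/4}$ and $Rr=1/2$. Both amounts are $o(N)$, so (\ref{margin}) gives the second inequality of (\ref{eth}).

{\it Passage from $\hat A$ to $\hat U$.} Let $\psi=|\alpha\rangle$ be an eigenstate in the shell. Away from the axis it solves $(-\nabla^2+\rho^2-\kappa)\psi=0$, with $\kappa=4E_\alpha+2$. For a real Lipschitz function $f(\rho)$ with compact support in $\rho>0$, integration by parts gives
\[
\int|\nabla(f\psi)|^2+\int(\rho^2-\kappa)f^2|\psi|^2=\int f'^2|\psi|^2 .
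\]
Take $f=\max(0,\min(\rho-\rho_0,T-\rho))$ with $\rho_0^2=2\kappa$, and let $T\to\infty$. We get $\int_{\rho>\rho_0}\rho^2(\rho-\rho_0)^2|\psi|^2\le2$. Hence $\|\rho^2\psi\|^2\le(2\rho_0)^4+8$, that is, $\|\hat U\psi\|=O(E_\alpha)$.

Let $\hat\Pi$ project onto the unperturbed states with $|E_{nl}-E_\alpha|<1/2$, and put $\delta_\alpha=\|(1-\hat\Pi)\psi\|^2$. By (\ref{Umat}), $\hat\Pi\hat U\hat\Pi$ is diagonal and $\|\hat U\hat\Pi\|=O(E_\alpha)$. Therefore
\[
\fl
|\langle\psi|\hat U-\hat\Pi\hat U\hat\Pi|\psi\rangle|
\le\sqrt{\delta_\alpha}\left(\|\hat U\psi\|+\|\hat U\hat\Pi\psi\|\right)
=O(E_\alpha\sqrt{\delta_\alpha}).
\]
Together with (\ref{UA}), this yields
\[
\frac{\langle\alpha|\hat U|\alpha\rangle}{E_\alpha}-\frac13
=A_{\alpha\alpha}+O\left(\sqrt{\delta_\alpha}+E_\alpha^{-1}\right).
\]
Cover the shell by three intervals of half-length $1/6$, and apply Lemma~\ref{l1} with $R=2$ and the Hamiltonians exchanged. This gives $\sum_{\alpha\in{\rm shell}}\delta_\alpha\le4k$. The mean square of the error is thus $O(1/N)$, and (\ref{margin}) completes the proof.
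\proofend

Weak eigenstate thermalization would require the mean square deviation from the thermal value, taken over all eigenstates up to energy $E$, to vanish as $E\to\infty$.

\begin{corollary}\label{c2}
For almost every aspect ratio, weak eigenstate thermalization of $\hat A$ fails for every finite-rank perturbation of $\hat H_{WG}$. For zero-range scatterers on the axis, it fails for $\hat U/E$, whatever their number and scattering lengths.
\end{corollary}

\proofhead{Proof}
Fix $k$, $\gamma_0$ and $\varepsilon$, and let $N_1$ be large. By Markov's inequality, every $\gamma$ outside a set of measure $2\varepsilon$ belongs to ${\cal G}_N$ for at least half of the $N\in(N_1,2N_1]$.

By (\ref{shell}), each such $N$ corresponds to at least $\gamma N_1$ shells, all below $E=4\gamma N_1^2$. By (\ref{weyl}), there are at most $6\gamma N_1^3$ eigenstates up to this energy. Their mean square deviation is thus at least $C\varepsilon/(12k^2)$.

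The set of $\gamma$ for which this happens for infinitely many $N_1$ has measure at least $1-2\varepsilon$. Let $\varepsilon\to0$, and take countably many $k$ and $\gamma_0$.
\proofend

\section{Summary of results}

We have bounded the mixing that a perturbation of rank $k$ can produce in an arbitrary discrete spectrum. The mean return probability is at least $1/(68k)$, and at most a fraction $75k/P$ of the states have $P$ or more principal components. In finite dimension, the mean entropy is at most $\ln k+O(1)$. The dependence on $k$ is optimal, so no arrangement of scatterers can improve on the linear law of Ref.~\cite{y23a} by more than a constant factor.

For the waveguide, the incomplete thermalization reported in Ref.~\cite{stone} holds for any finite number of scatterers of any strength. The mode distribution keeps a memory of the initial state at every aspect ratio. The trapping energy violates weak eigenstate thermalization at almost every aspect ratio.

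The numerical constants are not optimized. For the trapping energy, we obtain a mean square deviation of at least order $k^{-2}$, whereas the numerics of Ref.~\cite{y23a} indicate $k^{-1}$. This result also does not single out any particular aspect ratio. The double-well mixture of Ref.~\cite{stone} is not constrained by our bounds, since the rank of its hopping term is comparable to the dimension of its Hilbert space.

\end{document}
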